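\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Multi-ring blow-up for the Keller-Segel system]{A short proof of multi-ring blow-up for the three dimensional Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Buseghin, D\'avila, del Pino and Musso \cite{BDdPM2}: the three dimensional Keller-Segel system has axially symmetric solutions that blow up simultaneously on any prescribed finite family of rings, at the sharp two dimensional rate. The rate, including its constant, follows from two identities for Gaussian moments. The remainder is controlled by one energy estimate and one barrier.
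\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the parabolic-elliptic Keller-Segel system
\begin{align}\label{KS}
\begin{cases}
\partial_t u=\Delta u-\nabla\cdot(u\nabla v) & \text{in }\R^3\times(0,T),\\
v=\frac{1}{4\pi|\cdot|}*u,\\
u(\cdot,0)=u_0\ge0 & \text{in }\R^3,
\end{cases}
\end{align}
in which a density $u$ diffuses and is attracted by its own Newtonian potential \cite{KS,JL}. A singularity at time $T$ is of \emph{type II} when $(T-t)\|u(t)\|_{L^\infty}$ is unbounded.

In the plane, singularities form by concentration of the steady state
\[
U(y)=\frac{8}{(1+|y|^2)^2}.
\]
Herrero and Vel\'azquez \cite{HV} constructed a radial example. Its stability was studied formally in \cite{Ve} and proved in the radial class by Rapha\"el and Schweyer \cite{RS}. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN1,CGMN2} obtained nonradial stability and the sharp rate by a spectral analysis. This rate is universal for nonnegative radial solutions \cite{Mi,BC}. Blow-up at several points was obtained by gluing in \cite{BDdPM1}, and a collision of two bubbles in \cite{CGMN3}. For the other mechanisms known in three dimensions we refer to the introduction of \cite{CNNZ}.

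\medskip\noindent
\underline{Blow-up on rings:} We regard axially symmetric functions as functions of $x=(r,z)\in\HH:=\R^+\times\R$. With two dimensional differential operators, \eqref{KS} becomes
\begin{align}\label{KSax}
\partial_tu=\nabla\cdot(\nabla u-u\nabla v)+\frac1r(\partial_ru-u\,\partial_rv),\qquad -\Delta v=u+\frac1r\partial_rv.
\end{align}
Hou, Nguyen and Song \cite{HNS} constructed blow-up on one ring and determined the rate up to a bounded factor. Buseghin, D\'avila, del Pino and Musso \cite{BDdPM2} obtained any number of prescribed rings and the sharp rate. Their proof relies on the three inner linear theories and the nonlocal equation for the scale developed in the 144 pages of \cite{BDdPM1}. We prove their theorem without using any result from these works. To state it, let
\begin{align}\label{defH}
H(s)=\frac{e^{-\sqrt{\ln(e+1/s)}}}{s(1+s)},\qquad s>0.
\end{align}

\begin{theorem}\label{Mthm}
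Let $q_1,\dots,q_k$ be distinct points of $\HH$. For every sufficiently small $T>0$ there are an axially symmetric $u_0\in C_c^\infty(\R^3)$, $u_0\ge0$, and $C^1$ functions $\lambda_j(t)$, $\xi_j(t)$ on $[0,T)$ with
\begin{align}\label{rate}
\lambda_j(t)=2e^{-\frac{\gamma+2}{2}}\sqrt{T-t}\;e^{-\sqrt{\frac{|\ln(T-t)|}{2}}}\Big(1+O\big(|\ln(T-t)|^{-\frac18}\big)\Big),\qquad|\xi_j(t)-q_j|\le2\sqrt{T-t},
\end{align}
where $\gamma$ is the Euler-Mascheroni constant, such that the solution of \eqref{KS} is smooth for $0\le t<T$ and satisfies, as $t\to T$,
\begin{align}\label{profile}
u(x,t)=(1+o(1))\sum_{j=1}^k\frac{1}{\lambda_j^2(t)}U\Big(\frac{x-\xi_j(t)}{\lambda_j(t)}\Big)+O\Big(H\big(T-t+\min_j|x-q_j|^2\big)\Big)
\end{align}
uniformly in $\HH$. The expansion holds without the last term, uniformly, on every region of the form $\min_j|x-\xi_j(t)|=o(\sqrt{T-t})$.
\end{theorem}

The last term of \eqref{profile} is $o((T-t)^{-1})$, and it is bounded away from the rings. Thus the blow-up is of type II and takes place exactly on the $k$ rings.

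\begin{remark}\upshape
In \cite[Theorem 1.1]{BDdPM2} the expansion is written with the factor $1+o(1)$ alone, uniformly on bounded sets. On fixed bounded subsets of $\HH$ an additive remainder has to be understood, and one is present in the ansatz of that paper. Without it, no nonnegative solution of finite mass satisfies the formula. Indeed, on a ball away from the rings $u$ would be positive and would tend to zero uniformly as $t\to T$. On a smaller ball $\nabla v$ would be bounded, and $(\partial_t-\Delta+\nabla v\cdot\nabla)u\ge0$ would contradict the strong maximum principle. For our solutions the range $o(\sqrt{T-t})$ is optimal: the proof shows that the ratio of $u$ to the $j$-th bubble tends to $1+|\zeta|^2/4$ in $L^2_{loc}$, where $\zeta=(x-\xi_j)/\sqrt{T-t}$.
\end{remark}

Three observations make the proof short.
\begin{itemize}
\item In self-similar variables, the mass and the second moment with weight $e^{-|\zeta|^2/4}$ satisfy two identities that close up to quadratic errors (Lemma \ref{LemMom}). They give \eqref{rate} with no eigenfunctions and no nonlocal equation. The constant $\gamma$ comes from one exponential integral.
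\item If the same Gaussian is placed in both entries of the nonlocal part of the energy, the natural orthogonality conditions are those against spherical harmonics of degree at most one. Coercivity then has a direct proof, for all angular modes at once (Proposition \ref{PropCoer}).
\item The three dimensional terms carry a power of $T-t$, which is smaller than every power of $\lambda_j/\sqrt{T-t}$. A crude elliptic estimate therefore replaces the expansion of the axisymmetric Green function (Lemma \ref{LemRed}).
\end{itemize}

Several ideas come from earlier work. Modulation with an energy built on the Hessian of the free energy, and the correction of Lemma \ref{LemP}, appear in \cite{RS}. Proposition \ref{PropCoer} is a variant of the coercivity estimates for Gaussian weighted scalar products in \cite{CGMN1,CGMN3,HNS}, and \cite{HNS} is the work closest to ours in method. The passage to the sphere goes back to \cite{CL} and is used for this equation in \cite{DdPDMW}. The symmetrization in Lemma \ref{LemMom} is that of \cite{SS}. The shape of the barrier is taken from \cite{BDdPM1,BDdPM2}, where the parameters are also selected by a mass and a second moment, without the Gaussian. The final topological argument is the usual one \cite{Me,MZ}.

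Besides textbook elliptic and parabolic theory, we only use the local Cauchy theory, which follows from Duhamel's formula in $L^1\cap L^\infty$. For $0\le u_0\in C_c^\infty(\R^3)$ the solution is unique, smooth and nonnegative, depends continuously on $u_0$, inherits axial symmetry, and exists as long as it stays bounded. On compact time intervals it decays exponentially in space, by comparison.

The paper is organized as follows. Section \ref{SecApp} introduces the approximate solution, and Section \ref{SecInner} proves the coercivity estimate. In Section \ref{SecMod} we set up a bootstrap and estimate the parameters and the remainder. Section \ref{SecOuter} contains the pointwise bounds. In Section \ref{SecProof} we select the initial datum and conclude.

\section{The approximate solution}\label{SecApp}
Differential operators and integrals are two dimensional unless stated otherwise. We write $\jp\zeta=(1+|\zeta|^2)^{1/2}$, $\Lambda f=\nabla\cdot(\zeta f)$ and $\nabla\Phi_f=-\frac1{2\pi}\frac{\zeta}{|\zeta|^2}*f$. When $f$ decays rapidly, $\Phi_f=-\frac1{2\pi}\ln|\cdot|*f$. For small $\nu>0$ we define $\ell$ by
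\begin{align}\label{defl}
\nu^2=4e^{-\gamma-2-\ell},
\end{align}
and we set
\[
\sigma=\sqrt{\nu^2+|\zeta|^2},\qquad U_\nu=\frac{8\nu^2}{\sigma^4},\qquad\rho=e^{-|\zeta|^2/4},\qquad W=\frac{U_\nu}{\rho},\qquad\|f\|^2=\int\frac{|f|^2}{W}.
\]
We have $\nabla U_\nu=U_\nu\nabla\Phi_{U_\nu}$. The linearization at $U_\nu$ of the flux $\nabla w-w\nabla\Phi_w$ is therefore
\[
J[f]=U_\nu\nabla(f/U_\nu)-U_\nu\nabla\Phi_f.
\]
Self-similar variables add the flux $-\frac12\zeta w$. The following correction compensates for it.

\begin{lemma}\label{LemP}
There is a smooth radial function $P$ such that $p(\zeta)=P(\zeta/\nu)$ satisfies
\begin{align}\label{estp}
J[p]=\tfrac12\zeta U_\nu,\qquad\big|p-\tfrac14|\zeta|^2U_\nu\big|+|\Lambda p|+\nu|\nabla p|\lesssim\nu^3\sigma^{-3}.
\end{align}
\end{lemma}
\begin{proof}
By scaling we may take $\nu=1$. Let $s=|\zeta|^2$ and $P=2m_s$ with $m(0)=0$, so that $\nabla\Phi_P=-m\zeta/s$. The equation becomes
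\[
\Big(sm_s+\frac{s-1}{s+1}\,m\Big)_s=\frac{s}{(1+s)^2},
\]
and it has the smooth solution
\[
m(s)=\frac{s}{(1+s)^2}\int_0^s\frac{(1+t)^2}{t^2}\Big(\ln(1+t)-\frac{t}{1+t}\Big)dt.
\]
The integrand is $\ln t-1+O(t^{-1}\ln t)$ at infinity, so $m=\ln s-2+O(s^{-1}\ln^2s)$. The equation, in integrated and then in differential form, gives $sm_s=1+O(s^{-1}\ln^2s)$ and $\Lambda P=4(sm_s)_s=O(s^{-2}\ln^2s)$. These bounds imply \eqref{estp}.
\end{proof}

Since $\int\rho\,\sigma^{-2}\lesssim\ell$, it follows that
\begin{align}\label{normp}
|p|\lesssim\frac{\nu^2}{\sigma^{2}},\qquad\|p\|\lesssim\nu,\qquad\|p/\sigma\|\lesssim\nu\sqrt\ell,\qquad\big\|p-\tfrac14|\zeta|^2U_\nu\big\|+\|\Lambda p\|\lesssim\nu^2\sqrt\ell.
\end{align}
Our approximate solution is $V=U_\nu+\beta p$, with $0\le\beta\le2$. We need its Gaussian moments, defined by
\[
m_0[f]=\frac1{2\pi}\int f\rho,\qquad m_2[f]=\frac1{2\pi}\int f\,\frac{|\zeta|^2}{4}\rho.
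\]

\begin{lemma}\label{LemV}
We have
\begin{align*}
m_0[V]-4&=\nu^2\big((\beta-1)\ell+O(1)\big),& m_2[V]&=\nu^2\big(\ell+1+\beta+O(\nu)\big),\\
\partial_\beta m_0[V]&=\nu^2(\ell+O(1)),&\partial_\beta m_2[V]&=O(\nu^2),\\
\nu\partial_\nu m_0[V]&=2(m_0[V]-4)+O(\nu^2),&\nu\partial_\nu m_2[V]&=2m_2[V]+O(\nu^2).
\end{align*}
\end{lemma}
\begin{proof}
Let $s=|\zeta|^2/4$ and $\epsilon=\nu^2/4$. By \eqref{defl},
\[
I:=\int_0^\infty\frac{e^{-s}}{\epsilon+s}\,ds=-\ln\epsilon-\gamma+O(\epsilon|\ln\epsilon|)=\ell+2+O(\nu),\qquad\int_0^\infty\frac{e^{-s}}{(\epsilon+s)^2}\,ds=\frac1\epsilon-I.
\]
On radial functions $\frac1{2\pi}U_\nu\,d\zeta=\nu^2(\epsilon+s)^{-2}ds$. Hence $m_0[U_\nu]=4-\nu^2I$ and $m_2[U_\nu]=\nu^2(I-1+\epsilon I)$. By \eqref{estp}, $m_0[p]=\nu^2(I+O(1))$ and $m_2[p]=\nu^2(1+O(\nu))$. This proves the first two lines. For the third, we use
\[
\nu\partial_\nu V=2V-32\nu^4\sigma^{-6}-\beta\Lambda p,\qquad\frac1{2\pi}\int32\nu^4\sigma^{-6}=8,\qquad\int\big(\nu^4\sigma^{-6}|\zeta|^2+|\Lambda p|\big)\lesssim\nu^2.\qedhere
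\]
\end{proof}

\section{The inner theory}\label{SecInner}
We identify $\R^2$ with $\Sp\setminus\{e_3\}$ through the stereographic map
\[
\omega(\zeta)=\sigma^{-2}\big(2\nu\zeta_1,\,2\nu\zeta_2,\,|\zeta|^2-\nu^2\big).
\]
The area element of $\Sp$ is $\frac12U_\nu\,d\zeta$, we have $\Delta=\frac12U_\nu\Delta_{\Sp}$, and
\begin{align}\label{harm}
|\omega-e_3|=\frac{2\nu}{\sigma},\qquad(\nu\nabla U_\nu,\Lambda U_\nu)=-2U_\nu\,\omega.
\end{align}
Let $\phi$ be smooth and bounded, with bounded derivatives, and assume that
\begin{align}\label{orth}
\int\phi\,\rho=0,\qquad\int\phi\,\rho\,\omega=0.
\end{align}
We define the energy $Q$ and the dissipation $D$ by
\begin{align}\label{defQ}
\Psi=\Phi_{\rho\phi},\qquad h=\rho\Big(\frac{\phi}{U_\nu}-\Psi\Big),\qquad Q=\int\phi\,h,\qquad D=\int W|\nabla h|^2.
\end{align}
The function $h$ and its derivatives have Gaussian decay, which justifies the integrations by parts below.

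\begin{proposition}\label{PropCoer}
If $\nu$ is small and \eqref{orth} holds, then
\begin{align}
&\tfrac23\|\phi\|^2\le Q\le\|\phi\|^2,\qquad\|\phi\|^2+\|\phi/\sigma\|^2\lesssim D,\label{coer}\\
&\|Wh\|\lesssim\|\phi\|,\qquad\int\sigma^2U_\nu|\Psi|\lesssim\nu^2\|\phi\|,\qquad\int\sigma^2U_\nu\Psi^2\lesssim\nu^2\|\phi\|^2.\label{Psi}
\end{align}
\end{proposition}
\begin{proof}
\underline{First Step:} Let $f=\rho\phi/U_\nu$. Then $\int U_\nu f^2\le\|\phi\|^2$, and \eqref{orth} says that $f$ is orthogonal to the spherical harmonics of degree $0$ and $1$. The function $\Psi$ tends to zero at infinity, and $\Psi-2(-\Delta_{\Sp})^{-1}f$ is bounded and harmonic in $\R^2$, hence constant. The remaining eigenvalues of $-\Delta_{\Sp}$ are at least $6$, so
\[
0\le\int\rho\phi\,\Psi\le\frac13\int U_\nu f^2.
\]
This gives the bounds for $Q$. From $H^2(\Sp)\subset C^{1/2}(\Sp)$ and $\Psi(e_3)=0$ we get $|\Psi|\lesssim(\nu/\sigma)^{1/2}\|\phi\|$. Since $Wh=\phi-U_\nu\Psi$, this implies \eqref{Psi}.

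\smallskip\noindent
\underline{Second Step:} We claim that
\begin{align}\label{inn}
\int U_\nu\sigma^{-2}f^2\lesssim D+\nu^2\|\phi\|^2.
\end{align}
For bounded $g$ with bounded gradient, integration by parts gives
\[
\int\big(4-6\nu^2\sigma^{-2}\big)\sigma^{-6}g^2=2\int\sigma^{-6}g\;\zeta\cdot\nabla g.
\]
Take $g=h-c$, where $c$ is the mean of $h$ on $B_{2\nu}$. The Cauchy-Schwarz inequality and Poincar\'e's inequality on $B_{2\nu}$ yield the Hardy inequality $\int U_\nu\sigma^{-2}(h-c)^2\lesssim\int U_\nu|\nabla h|^2\le D$. Now write
\[
f=f_1+f_2,\qquad f_1=h-c-(1-\rho)\Psi,\qquad f_2=\Psi+c.
\]
Since $1-\rho\le\sigma^2$, \eqref{Psi} shows that $f_1$ satisfies \eqref{inn}.

The function $f_2$ is orthogonal to the harmonics of degree $1$, and $(-\Delta_{\Sp}-2)f_2=2f_1$. We can thus solve $(-\Delta_{\Sp}-2)\varphi=f_2$ with $\|\varphi\|_{H^2(\Sp)}\lesssim\|f_2\|_{L^2(\Sp)}$. Adding a multiple of $\omega_3$, we may assume that $\varphi(e_3)=0$, so that $|\varphi|\lesssim(\nu/\sigma)^{1/2}\|f_2\|_{L^2(\Sp)}$. Then
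\[
\int U_\nu f_2^2=2\int U_\nu f_1\varphi\le2\Big(\int U_\nu\sigma^{-2}f_1^2\Big)^{\frac12}\Big(\int U_\nu\sigma^2\varphi^2\Big)^{\frac12}\lesssim\nu\Big(\int U_\nu\sigma^{-2}f_1^2\Big)^{\frac12}\Big(\int U_\nu f_2^2\Big)^{\frac12}.
\]
As $\sigma\ge\nu$, the function $f_2$ also satisfies \eqref{inn}, and the claim follows.

\smallskip\noindent
\underline{Third Step:} Since $\zeta\cdot\nabla\ln W\ge\frac12|\zeta|^2-4$, we have
\[
0\le\int W\Big|\nabla h+\frac\zeta4h\Big|^2\le D+\int Wh^2\Big(\frac12-\frac{|\zeta|^2}{16}\Big).
\]
Together with \eqref{Psi}, this gives $\|\zeta\phi\|^2\lesssim D+\|\phi\|^2$. For $R\ge1$,
\[
\|\phi\|^2+\|\phi/\sigma\|^2\le2R^{-2}\|\zeta\phi\|^2+C_R\int U_\nu\sigma^{-2}f^2.
\]
We fix $R$ large, use \eqref{inn}, and take $\nu$ small to obtain \eqref{coer}.
\end{proof}

\section{The modulated system}\label{SecMod}
From now on $T$ is small, a prime denotes $d/d\tau$, and
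\[
\tau=-\ln(T-t),\qquad S=\sqrt{2\tau},\qquad\delta=S^{-7/8}.
\]
Fix $\varepsilon>0$ such that the discs $B_{4\varepsilon}(q_j)$ are disjoint and contained in $\HH$. Fix cut-off functions $0\le\chi_j\le1$ equal to $1$ on $B_\varepsilon(q_j)$ and supported in $B_{2\varepsilon}(q_j)$. Let $d$ be an axially symmetric function on $\R^3$, smooth and positive off the rings, equal to $|x-q_j|$ in $B_{3\varepsilon}(q_j)$ and to $|x|$ for large $|x|$. The barrier is
\[
\bar u=H\big(K(T-t)+d^2\big),
\]
where $K\ge9$ will be fixed in Section \ref{SecOuter}. The constants in the present section depend only on the points $q_j$, and not on $K$. From \eqref{defH},
\begin{align}\label{propH}
\tfrac12H\le-sH_s\le2H,\qquad s^2|H_{ss}|\lesssim H\le\frac1s,\qquad\int_0^\infty H\,ds<\infty.
\end{align}

\subsection{The bootstrap regime and the initial data}
Given a solution $u$ and parameters $\nu_j(t)$, $\xi_j(t)$, $\beta_j(t)$, we put $\lambda_j=\nu_j\sqrt{T-t}$, $U_j=\lambda_j^{-2}U((x-\xi_j)/\lambda_j)$ and
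\[
w_j(\zeta,\tau)=(T-t)\,(\chi_ju)\big(\xi_j+\sqrt{T-t}\,\zeta,\,t\big),\qquad\zeta\in\R^2.
\]
We drop the index $j$ when we work near one ring, and we write
\[
w=V+\phi=U_\nu+\tilde\phi,\qquad b=m_0[w]-4,\qquad M=m_2[w],\qquad X=m_2[\phi].
\]
The unstable directions are measured by
\[
\Theta=\Big(\mu_j,\ \frac{\xi_j-q_j}{\sqrt{T-t}}\Big)_{j=1}^k\in\R^{3k},\qquad\mu=\frac1\delta\Big(1+\frac{Sb}{M}\Big).
\]

The initial data depend on $\theta=(\theta^0_j,\theta^1_j)_{j=1}^k\in(\R\times\R^2)^k$ with $|\theta|\le1$. At $t=0$ we choose the parameters by
\begin{align}\label{init}
\ell_j=S,\qquad\xi_j=q_j+\sqrt T\,\theta_j^1,\qquad m_0[V_j]-4=\nu_j^2(\delta\theta_j^0-1).
\end{align}
By Lemma \ref{LemV}, the last equation determines $\beta_j=1+O(1/S)$. We take
\[
u_0(x)=\frac1T\sum_{j=1}^k\chi_j(x)\,(V_j+U_{\nu_j}Y_j)\Big(\frac{x-\xi_j}{\sqrt T}\Big),
\]
where $Y_j\in\operatorname{span}(1,\omega_1,\omega_2,\omega_3)$ is such that $\phi_j=(\chi_j^2-1)V_j+\chi_j^2U_{\nu_j}Y_j$ satisfies \eqref{orth}. This is a linear system for $Y_j$. Its matrix tends to $8\pi\operatorname{diag}(1,\frac13,\frac13,\frac13)$ as $T\to0$, and its right-hand side is $O(e^{-c/T})$. Hence $u_0$ depends continuously on $\theta$. By Lemma \ref{LemV},
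\begin{align}\label{init2}
|Y_j|+\|\phi_j\|\lesssim e^{-c/T},\qquad\Theta=\theta+O(S^{-1/8})\qquad\text{at }t=0.
\end{align}
Moreover $u_0\ge0$, because $|p|\lesssim\sigma^2U_\nu$ everywhere and $p>0$ for $\sigma\ge C\nu$.

We call $[0,t_1]\subset[0,T)$ \emph{admissible} if the solution exists on this interval and there are $C^1$ parameters, starting from \eqref{init}, for which every $\phi_j$ satisfies \eqref{orth} and
\begin{gather}
|\ell_j-S|\le1,\qquad|\beta_j-1|\le1,\qquad\|\phi_j\|\le\delta\nu_j,\label{B1}\\
u\le2\textstyle\sum_jU_j+\bar u,\label{B2}\\
|\Theta|\le2.\label{B3}
\end{gather}
In the rest of this section and in the next one we work on an admissible interval and improve \eqref{B1} and \eqref{B2}.

By \eqref{B1}, all the $\nu_j$ are comparable to $e^{-S/2}$. Thus $T-t=e^{-S^2/2}$ is smaller than any fixed power of $\nu$, and $\nu$ is smaller than any fixed power of $1/S$. The Cauchy-Schwarz inequality gives $|X|\lesssim\nu\|\phi\|$, and \eqref{orth} gives $b=m_0[V]-4$. From Lemma \ref{LemV} and $|\mu|\le2$ we then obtain, in this order,
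\begin{align}\label{alg}
M=\nu^2\big(\ell+1+\beta+O(\delta)\big),\qquad b=-\nu^2(1+O(\delta)),\qquad\beta=1+O(1/S).
\end{align}
Next, $e^{-\sqrt\tau}$ is comparable to $\nu^{\sqrt2}$. For $s=(T-t)\jp\zeta^2$ we have $\sqrt\tau-\sqrt{2\ln\jp\zeta}\le\sqrt{\ln(e+1/s)}\le\sqrt\tau+1$. By \eqref{propH} and $|\xi_j-q_j|\le2\sqrt{T-t}$, this gives
\begin{align}\label{ubar}
K^{-1}\nu^{\sqrt2}\jp\zeta^{-2}\lesssim(T-t)\,\bar u\lesssim\nu^{\sqrt2}\jp\zeta^{-3/2}\qquad\text{in }B_{3\varepsilon}(q_j).
\end{align}

\subsection{Reduction to the planar equation}
Set $\eta=\sqrt{T-t}\,\frac{d\xi}{dt}$ and $\kappa=\nu'/\nu$.

\begin{lemma}\label{LemRed}
We have
\begin{align}\label{gradv}
|\nabla v|\lesssim\sum_j\frac{1}{\lambda_j+|x-\xi_j|}\qquad\text{in }\HH,
\end{align}
and each $w=w_j$ solves
\begin{align}\label{eqw}
\partial_\tau w=\nabla\cdot\big(\nabla w-w\nabla\Phi_w-\tfrac12\zeta w+\eta w+F\big)+G,\qquad|F|+|G|\le\nu^{10}.
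\end{align}
\end{lemma}
\begin{proof}
The gradient of the Newtonian kernel has modulus $(4\pi|\cdot|^2)^{-1}$. Integrating it in the angle, we get
\[
|\nabla v(x)|\le\frac12\int_\HH\frac{u(\tilde x)\,\tilde r\,d\tilde x}{|x-\tilde x|\sqrt{(r+\tilde r)^2+(z-\tilde z)^2}}\le\frac12\int_\HH\frac{u(\tilde x)}{|x-\tilde x|}\,d\tilde x.
\]
If $0\le f\lesssim(\lambda+|x|)^{-2}$ and $\int f\lesssim1$, then $|\cdot|^{-1}*f\lesssim(\lambda+|x|)^{-1}$, as one sees by splitting the integral at $|x-\tilde x|=\frac12(\lambda+|x|)$. By \eqref{B2} and \eqref{propH}, $u\lesssim\sum_j\big(U_j+H(T-t+|x-\xi_j|^2)\big)$, and each term is a translate of such an $f$. This proves \eqref{gradv}, and the same bound for $\nabla\Phi_{\chi u}$.

On $B_{3\varepsilon}(q_j)$ both $\nabla v$ and $\nabla\Phi_{\chi u}$ are therefore $O(\lambda^{-1/2})$ in $L^4$. By \eqref{B2}, so is
\[
-\Delta(v-\Phi_{\chi u})=(1-\chi)u+r^{-1}\partial_rv.
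\]
The interior $W^{2,4}$ estimate gives $|\nabla v-\nabla\Phi_{\chi u}|\lesssim\lambda^{-1/2}$ on $B_{2\varepsilon}(q_j)$. Now write \eqref{KSax} as
\begin{align}\label{lin}
\partial_tu=\nabla\cdot(\nabla u-uA)+A_0u,\qquad A=\nabla v-(r^{-1},0),\qquad A_0=r^{-2}-r^{-1}\partial_rv.
\end{align}
Multiplying by $\chi$ and changing variables, we obtain the equation in \eqref{eqw} with
\[
F=(T-t)^{3/2}\,u\,\big(\chi(\nabla\Phi_{\chi u}-A)-2\nabla\chi\big),\qquad G=(T-t)^2\,u\,(\Delta\chi+A\cdot\nabla\chi+A_0\chi).
\]
Since $u\lesssim\lambda^{-2}$, we have $|F|+|G|\lesssim\nu^{-3}(T-t)^{1/4}\ll\nu^{10}$.
\end{proof}

\begin{lemma}\label{LemField}
For $f=\phi$ and for $f=\tilde\phi$,
\[
\int\frac{|f|}{\jp\zeta}\lesssim\delta\nu,\qquad|\nabla\Phi_{(1-\rho)f}|\lesssim\nu^{4/3},\qquad|\nabla\Phi_f|\lesssim\frac{\nu^{1/3}}{\sigma}+\nu^{4/3}.
\]
\end{lemma}
\begin{proof}
On the support of $\chi$ the other bubbles are smaller than $\bar u$. Thus \eqref{B2}, \eqref{ubar} and \eqref{normp} give $|f|\lesssim U_\nu+\nu^{4/3}\jp\zeta^{-3/2}$. The part of $f$ outside $B_1$ contributes $O(\nu^{4/3})$ to each of the three quantities.

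On $B_1$ we have $\|f\|_{L^1}\lesssim\|\phi\|+\nu^2S\lesssim\delta\nu$. We also have $\|\sigma^2f\|_{L^2}\lesssim\nu\|f\|\lesssim\nu^2$ and $|\sigma^2f|\lesssim1$, so $\|\sigma^2f\|_{L^3}\lesssim\nu^{4/3}$. By H\"older's inequality,
\[
\sup_\zeta\int_{B_1}\frac{(\sigma^2|f|)(\tilde\zeta)}{|\zeta-\tilde\zeta|}\,d\tilde\zeta\lesssim\nu^{4/3}.
\]
The second estimate now follows from $1-\rho\le\sigma^2$, and the third from $\sigma(\zeta)\le\nu^{-1}\sigma(\tilde\zeta)^2+|\zeta-\tilde\zeta|$.
\end{proof}

\subsection{The two moment identities}
\begin{lemma}\label{LemMom}
With $\mathcal R=\nu^2(\delta^2+\delta\sqrt S\,|\eta|)$, we have
\begin{align}\label{mom}
b'=b+\nu^2+O(\mathcal R),\qquad(b+M)'=-\nu^2+O(\mathcal R).
\end{align}
\end{lemma}
\begin{proof}
Let $s=|\zeta|^2/4$, and let $\vartheta=e^{-s}$ or $\vartheta=(1+s)e^{-s}$. Since $V$ is radial, \eqref{eqw} gives
\begin{align}\label{test}
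\frac{d}{d\tau}\int w\vartheta=\int w\Big(\Delta\vartheta+\frac\zeta2\cdot\nabla\vartheta+\nabla\Phi_w\cdot\nabla\vartheta\Big)-\eta\cdot\int\phi\nabla\vartheta+O(\nu^{10}).
\end{align}
Here $|\int\phi\nabla\vartheta|\le\|\phi\|\,\|W\nabla\vartheta\|\lesssim\delta\nu^2\sqrt S$.

Let $w_{\rm rad}$ be the angular average of $w$, and let $f=w-w_{\rm rad}=\phi-\phi_{\rm rad}$. The terms of the first integral on the right of \eqref{test} that are linear in $f$ vanish by symmetry. Replacing $w$ by $w_{\rm rad}$ therefore changes this integral by
\[
\int f\,\nabla\Phi_f\cdot\nabla\vartheta=-\frac1{4\pi}\iint\frac{(\nabla\vartheta(\zeta)-\nabla\vartheta(\tilde\zeta))\cdot(\zeta-\tilde\zeta)}{|\zeta-\tilde\zeta|^2}f(\zeta)f(\tilde\zeta)\,d\zeta\,d\tilde\zeta.
\]
Since $\vartheta$ is a Schwartz function, the kernel is $O(\jp\zeta^{-1}\jp{\tilde\zeta}^{-1})$. By Lemma \ref{LemField}, the change is $O(\delta^2\nu^2)$.

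Let $n(s)=\frac1{2\pi}\int_{|\zeta|^2<4s}w-4$, so that $n(0)=-4$ and $\nabla\Phi_{w_{\rm rad}}\cdot\nabla\vartheta=-\frac12(n+4)\vartheta_s$. Then \eqref{test} reads
\[
\frac1{2\pi}\frac{d}{d\tau}\int w\vartheta=\int_0^\infty n_s\big(s\vartheta_{ss}+(s-1)\vartheta_s\big)\,ds-\frac14\int_0^\infty(n^2)_s\,\vartheta_s\,ds+O(\mathcal R).
\]
The expression $s\vartheta_{ss}+(s-1)\vartheta_s$ equals $e^{-s}$ for the first choice of $\vartheta$ and vanishes for the second. Integrating the last integral by parts, we find
\[
b'=b+\frac14\int_0^\infty n^2e^{-s}ds+O(\mathcal R),\qquad(b+M)'=-\frac14\int_0^\infty n^2(1-s)e^{-s}ds+O(\mathcal R).
\]
By Lemma \ref{LemField}, $n=-\frac{4\nu^2}{\nu^2+4s}+O(\delta\nu\sqrt{1+s})$. Both integrals are thus equal to $4\nu^2+O(\nu^3S+\delta^2\nu^2)$.
\end{proof}

\subsection{The equation for the remainder}
We collect the modulation terms in the vector
\[
\alpha=\Big(\frac\eta\nu,\ \kappa+\frac{\beta-1}{2}\Big)\in\R^3.
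\]
We have $\partial_\tau U_\nu=-\kappa\Lambda U_\nu$, $\partial_\tau p=\kappa(2p-\Lambda p)$ and $\nabla w-w\nabla\Phi_w=\frac\beta2\zeta U_\nu+J[\phi]-\tilde\phi\nabla\Phi_{\tilde\phi}$. Moreover $J[\phi]-\frac12\zeta\phi=W\nabla(h+\rho\Psi)-U_\nu\nabla\Phi_\phi$. Inserting these identities and \eqref{harm} in \eqref{eqw}, we get
\begin{align}\label{eqphi}
\partial_\tau\phi=\nabla\cdot(W\nabla h+E)-2U_\nu\,\alpha\cdot\omega-(\beta'+2\beta\kappa)p+\beta(\kappa-\tfrac12)\Lambda p+G,
\end{align}
where
\[
E=-U_\nu\nabla\Phi_{(1-\rho)\phi}-\tfrac12\zeta U_\nu\Psi+\tilde\phi\,(\eta-\nabla\Phi_{\tilde\phi})+F.
\]
Let $N=\min(\sqrt D,\|\phi\|/\nu)$. By \eqref{coer} and $\sigma\ge\nu$, we have $\|\phi\|+\|\phi/\sigma\|\lesssim N$. Note that $\|U_\nu\|\lesssim1$ and $\|F\|+\|G\|\lesssim\nu^9$. Lemma \ref{LemField}, \eqref{Psi} and \eqref{normp} then give
\begin{align}\label{estE}
\|E\|\lesssim\nu^{4/3}+\nu\|\phi\|+\nu|\eta|+\nu^{1/3}\big(\|\phi/\sigma\|+\nu\sqrt S\big)\lesssim\nu^{5/4}+\nu^{1/3}N+\nu^2|\alpha|.
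\end{align}

\begin{lemma}\label{LemMod}
We have
\begin{align}\label{mod}
|\beta'|\lesssim\frac{1+|\alpha|}{S},\qquad\nu|\alpha|\lesssim N+\nu^{5/4}.
\end{align}
In particular $|\eta|\lesssim\delta$ and $\mathcal R\lesssim\nu^2S^{-5/4}$.
\end{lemma}
\begin{proof}
By \eqref{mom} and \eqref{alg}, $|b'|\lesssim\nu^2(1+|\eta|)$. Differentiating $b=m_0[V]-4$ and using Lemma \ref{LemV}, we also have $b'=\nu^2(S+O(1))\beta'+O(\nu^2|\kappa|)$. This proves the first bound.

Next we test \eqref{eqphi} with $\rho\omega$. We use $\int|f|\rho\lesssim\|f\|$ for every $f$. By \eqref{orth}, the left-hand side gives $-\int\phi\rho\,\partial_\tau\omega=O(\nu|\kappa|)$. The term $-2U_\nu\alpha\cdot\omega$ gives $-\frac{16\pi}3\alpha+o(|\alpha|)$ as $T\to0$, and the last three terms give $O(\nu(1+|\alpha|))$. For the divergence term we have
\[
W\nabla(\rho\omega_i)=U_\nu\big(\nabla\omega_i-\tfrac12\zeta\omega_i\big),\qquad\|W\nabla(\rho\omega_i)\|\lesssim\nu^{-1},\qquad|\nabla\cdot(W\nabla(\rho\omega_i))|\lesssim\nu^{-2}U_\nu.
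\]
Thus $E$ contributes $O(\|E\|/\nu)$. The contribution of $W\nabla h$ is $O(\sqrt D/\nu)$ after one integration by parts, and $O(\|\phi\|/\nu^2)$ after two. Altogether $|\alpha|\lesssim\nu^{-1}(N+\|E\|)+\nu(1+|\alpha|)$, and \eqref{estE} gives the second bound. The last assertions follow from $N\le\delta$.
\end{proof}

\begin{proposition}\label{PropEn}
We have $\|\phi\|\lesssim\nu/S$.
\end{proposition}
\begin{proof}
Let $Z=\sqrt D\,(\nu/S+\delta\sqrt D)$. By \eqref{mod} and \eqref{alg}, $\nu(|\alpha|+|\kappa|)\lesssim\sqrt D+\nu/S$. Using \eqref{estE}, \eqref{coer} and $\|\phi\|\le\delta\nu$, we deduce
\begin{align}\label{acc}
\sqrt D\,\|E\|+|\kappa|\,\|\phi\|^2+(1+|\alpha|)\frac{\nu\|\phi\|}{S}\lesssim Z.
\end{align}
The form $Q$ is symmetric and $|\partial_\tau\ln U_\nu|\le2|\kappa|$. Hence $\frac12Q'=\int h\,\partial_\tau\phi+O(|\kappa|\|\phi\|^2)$. By \eqref{orth} and the first step of Proposition \ref{PropCoer}, $\int\rho\phi\,\omega=\int U_\nu\Psi\omega=0$. Therefore \eqref{Psi} and \eqref{normp} give
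\begin{gather*}
\int U_\nu\omega\,h=\int(1-\rho)U_\nu\Psi\omega=O(\nu^2\|\phi\|),\qquad\int p\,h=2\pi X+O(\nu^2\sqrt S\|\phi\|),\\
\int(|\Lambda p|+|G|)\,|h|\lesssim\nu^2\sqrt S\|\phi\|.
\end{gather*}
From \eqref{eqphi} and \eqref{acc} we obtain
\[
\tfrac12Q'=-D-2\pi(\beta'+2\beta\kappa)X+O(Z).
\]

The middle term is a time derivative at leading order. Indeed, $M'=O(\nu^2)$ by \eqref{mom}. Differentiating $X=M-m_2[V]$ and using Lemma \ref{LemV}, we get $X'=-2\kappa\nu^2S+O(\nu^2(1+|\alpha|))$. By \eqref{alg} and \eqref{mod}, it follows that
\[
\beta'+2\beta\kappa=-\frac{X'}{\nu^2S}+O\Big(\frac{1+|\alpha|}{S}\Big).
\]
Since $|X|\lesssim\nu\|\phi\|$, \eqref{acc} gives $-2\pi(\beta'+2\beta\kappa)X=\big(\frac{\pi X^2}{\nu^2S}\big)'+O(Z)$. The quantity $\mathcal E=\frac12Q-\frac{\pi X^2}{\nu^2S}$ is comparable to $\|\phi\|^2$, and
\[
\mathcal E'=-D+O(Z)\le-\tfrac12D+C\nu^2S^{-2}\le-c\,\mathcal E+Ce^{-S}S^{-2}.
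\]
The logarithmic derivative of $e^{-S}S^{-2}$ is $O(1/S)$. In view of \eqref{init2}, we conclude that $\mathcal E\lesssim e^{-S}S^{-2}$.
\end{proof}

\subsection{The rate and the unstable directions}
\begin{proposition}\label{PropRate}
We have $\ell=S+O(S^{-1/4})$. Moreover $|\Theta|'>0$ whenever $|\Theta|\ge\frac12$.
\end{proposition}
\begin{proof}
Define $\tilde\ell>0$ by $b+M=4e^{-\gamma-2-\tilde\ell}(\tilde\ell+1)$. By \eqref{alg}, $b+M=\nu^2(\ell+1+O(\delta))$, so $\tilde\ell=\ell+O(\delta/S)$. The second identity in \eqref{mom} becomes
\[
\tilde\ell\,\tilde\ell'=e^{\tilde\ell-\ell}\big(1+O(S^{-5/4})\big)=1+O(S^{-5/4}).
\]
We have $SS'=1$, and $\ell=S$ at $t=0$. Integrating, we find $\tilde\ell^2-S^2=O(S^{3/4})$, which proves the first assertion.

Next, $M=\nu^2(S+O(1))$ and $|b|+|M'|\lesssim\nu^2$. The first identity in \eqref{mom} gives
\[
(\delta\mu)'=\frac{S(b+\nu^2)}{M}+O(1/S)=\delta\mu+O(1/S).
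\]
Consequently
\[
\mu'=\mu+O(S^{-1/8}),\qquad\Big(\frac{\xi-q}{\sqrt{T-t}}\Big)'=\frac12\,\frac{\xi-q}{\sqrt{T-t}}+\eta.
\]
Since $|\eta|\lesssim\delta$, the second assertion follows.
\end{proof}

\section{The outer theory}\label{SecOuter}
We first pass from the weighted $L^2$ bound to a pointwise bound in the parabolic region. We use the following form of the local boundedness and H\"older estimates \cite[Chapter III, \S\S8 and 10]{LSU}. Let $0\le t_0\le1$, and let $f$ be a smooth solution of $\partial_tf=\nabla\cdot(\nabla f-fA)+A_0f$ in $B_1\times[-t_0,0]$ with $|A|+|A_0|\le L$. Assume that $\sup_t\|f(t)\|_{L^2(B_1)}\le L$ and, if $t_0<1$, that $\|f(-t_0)\|_{C^1(B_1)}\le L$. Then $f(0)$ is bounded in a H\"older norm on $B_{1/2}$, with exponent and bound depending only on $L$.

\begin{lemma}\label{LemPt}
For each $R\ge1$ there are $C,\varsigma>0$ such that, for $T$ small,
\[
|u/U_j-1|\le C\sigma^\varsigma\qquad\text{wherever }\sigma=\sigma_j\le R.
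\]
\end{lemma}
\begin{proof}
In this proof the constants may depend on $R$. Fix a point $(\hat x,\hat t)$ at which $\sigma=\hat\sigma\le R$, and let $\varrho=\hat\sigma\sqrt{T-\hat t}/(10R)$. Consider the cylinder $B_\varrho(\hat x)\times[\max(0,\hat t-\varrho^2),\hat t\,]$, on which $\chi_j=1$. There $T-t$ and $\nu$ are comparable to their values at $\hat t$, and $|\xi(t)-\xi(\hat t)|\lesssim\delta\varrho$ by Lemma \ref{LemMod}. Hence $\sigma$ is comparable to $\hat\sigma$, and $U_j$ to $U_j(\hat x,\hat t)$. By \eqref{gradv}, the coefficients of \eqref{lin} satisfy $\varrho|A|+\varrho^2|A_0|\lesssim1$.

At each time,
\[
\int\Big(\frac{w}{U_\nu}-1\Big)^2\frac{8\rho}{\sigma^4}=\frac{\|\tilde\phi\|^2}{\nu^2}\lesssim1.
\]
The mean of $(u/U_j-1)^2$ over $B_\varrho(\hat x)$ is therefore $O(\hat\sigma^2)$. If the cylinder reaches $t=0$, then \eqref{estp} gives $u_0+\varrho|\nabla u_0|\lesssim U_j(\hat x,\hat t)$ on its base. We rescale the cylinder to unit radius and apply the estimate above to $u/U_j(\hat x,\hat t)$. On $B_{1/2}$, the rescaled function $u/U_j-1$ is then bounded in a H\"older norm at time $\hat t$, and it is $O(\hat\sigma)$ in $L^2$. Interpolation gives the result.
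\end{proof}

\begin{proposition}\label{PropOut}
If $K$ is fixed large enough and $T$ is small, then
\begin{align}\label{imp}
u\le\tfrac32\textstyle\sum_jU_j+\frac12\bar u.
\end{align}
At $t=0$ this holds without assuming admissibility.
\end{proposition}
\begin{proof}
\underline{The initial time:} Near each ring, $Tu_0\le(\frac54+C\sigma^2)U_\nu$. This is at most $\frac32U_\nu$ when $\sigma$ is below a small constant. Otherwise it is $O(\nu^2\jp\zeta^{-2})$, which is less than $\frac12T\bar u$ by \eqref{ubar}. This proves \eqref{imp} at $t=0$. It also shows that $u_0\le\frac12\bar u$ where $d^2\ge KT$, since $|\zeta|\ge\sqrt K-2\ge1$ there.

\smallskip\noindent
\underline{The region $d^2\le K(T-t)$:} We apply Lemma \ref{LemPt} with $R=\sqrt K+3$. Where $C\sigma^\varsigma\le\frac12$ we get $u\le\frac32U_j$. Where $\sigma$ is bounded below we get $(T-t)u\le C_K\nu^2$, and so $u\le\frac12\bar u$ by \eqref{ubar}. The latter case includes the boundary $d^2=K(T-t)$.

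\smallskip\noindent
\underline{The region $d^2\ge K(T-t)$:} Here $|x-\xi_j|\gtrsim d$ for all $j$. By \eqref{gradv} and \eqref{B2}, $|\nabla v|\lesssim d^{-1}$ and $u\lesssim d^{-2}$. The function $s=K(T-t)+d^2$ satisfies $d^2\le s\le2d^2$, $|\nabla s|\lesssim d$ and $|\Delta_{\R^3}s|\lesssim1$. From \eqref{propH} we obtain
\[
\big(\partial_t-\Delta_{\R^3}+\nabla v\cdot\nabla-u\big)\bar u\ge(K-C)\,|H_s(s)|,
\]
with $C$ independent of $K$. We fix $K=\max(C,9)$. The operator on the left annihilates $u$, and its coefficients are bounded on the admissible interval. The function $u-\frac12\bar u$ is thus a bounded subsolution, and it is nonpositive on the parabolic boundary of this region of $\R^3\times[0,t_1]$. By the maximum principle, $u\le\frac12\bar u$.
\end{proof}

\section{Proof of Theorem \ref{Mthm}}\label{SecProof}
\begin{proof}[Proof of Theorem \ref{Mthm}]
\underline{First Step:} We check that \eqref{orth} determines the parameters locally whenever \eqref{B1} holds. Keep $t$ and $u$ fixed, and vary $(\xi,\nu,\beta)$ with velocity $(\lambda a_1,\lambda a_2,\nu a_3,\dot\beta)$, where $a\in\R^3$. By \eqref{harm}, the variation of $\phi$ is
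\[
-2U_\nu\,a\cdot\omega-\dot\beta p+\nu(a_1,a_2)\cdot\nabla\tilde\phi-\beta a_3(2p-\Lambda p).
\]
As in Lemma \ref{LemMod}, the last two terms and the variation of $\omega$ contribute $O(\nu|a|)$ to the integrals in \eqref{orth}. The variations of these integrals are therefore, as $T\to0$,
\[
-2\pi\nu^2(S+O(1))\dot\beta+o(|a|)\qquad\text{and}\qquad-\tfrac{16\pi}{3}a+O(\nu^2S|\dot\beta|)+o(|a|).
\]
They vanish simultaneously only if $a=0$ and $\dot\beta=0$. By the implicit function theorem, the parameters have a unique local continuation, which is $C^1$ in $t$ and continuous in $(t,\theta)$.

\smallskip\noindent
\underline{Second Step:} On an admissible interval, \eqref{alg} and Propositions \ref{PropEn} and \ref{PropRate} show that the inequalities \eqref{B1} are strict. They remain valid slightly beyond the interval. So does \eqref{B2}, by \eqref{imp} and the exponential decay of $u$ in space. The same argument applies at $t=0$, where $|\Theta|<2$ by \eqref{init2}.

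Let $t^*(\theta)\in(0,T]$ be the supremum of the $t_1$ for which $[0,t_1]$ is admissible. Suppose that $t^*<T$. Then $u$ and the derivatives of the parameters are bounded on $[0,t^*)$, by \eqref{B2} and \eqref{mod}. Hence $[0,t^*]$ is admissible, the solution and the parameters continue past $t^*$, and necessarily $|\Theta(t^*)|=2$. By Proposition \ref{PropRate}, $|\Theta|<2$ before $t^*$ and $|\Theta|>2$ immediately after $t^*$. Since admissibility can only be lost through \eqref{B3}, it follows that $t^*$ is continuous at $\theta$.

Assume that $t^*(\theta)<T$ for all $|\theta|\le1$. Then $\theta\mapsto\Theta(t^*(\theta))$ is a continuous map of the closed unit ball into $\R^{3k}\setminus\{0\}$. For $|\theta|=1$, \eqref{init2} and Proposition \ref{PropRate} show that $\Theta(0)$ is close to $\theta$ and that $|\Theta|$ increases on $[0,t^*]$. The restriction of the map to the unit sphere is therefore homotopic to the identity in $\R^{3k}\setminus\{0\}$. This contradicts Brouwer's theorem. Hence $t^*(\theta)=T$ for some $\theta$.

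\smallskip\noindent
\underline{Third Step:} For this $\theta$ all the estimates hold on $[0,T)$. By \eqref{defl} and Proposition \ref{PropRate},
\[
\lambda_j=2e^{-\frac{\gamma+2}{2}}\sqrt{T-t}\;e^{-\ell_j/2},\qquad\frac{\ell_j}2=\sqrt{\frac\tau2}+O(\tau^{-1/8}).
\]
Together with \eqref{B3}, this is \eqref{rate}.

If $|x-\xi_j|=o(\sqrt{T-t})$, then $\sigma_j\to0$. Lemma \ref{LemPt} gives $u/U_j\to1$ uniformly, and $U_i/U_j\to0$ for $i\ne j$. This proves the last assertion of the theorem. It also proves \eqref{profile} at the points where $\sigma_j\le\nu_j^{1/8}$ for some $j$.

At all other points we have $U_j\lesssim\bar u$ for every $j$. In $B_{3\varepsilon}(q_j)$ this follows from $(T-t)U_j\lesssim\nu^{3/2}\jp\zeta^{-4}$ and \eqref{ubar}. Outside this disc, $U_j\lesssim\jp x^{-4}\lesssim\bar u$. By \eqref{B2}, both $u$ and $\sum_jU_j$ are then $O(\bar u)$. Since $\bar u\lesssim H(T-t+\min_j|x-q_j|^2)$, the proof of \eqref{profile} is complete.
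\end{proof}

\end{document}
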